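\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{OP}[proposition]{Open Problem}
\numberwithin{equation}{section}

\title[SPDEs with measure initial data]{On existence and uniqueness for randomly
forced reaction-diffusion equations with measure initial data and superlinear
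coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stochastic heat equation on $[0,1]$ with multiplicative space-time
white noise and coefficients that are only locally Lipschitz. The drift $b$ obeys
an Osgood-type condition that includes $L\log L$ growth, and the diffusion
coefficient grows at most like $|z|^\gamma$ with $\gamma<3/2$. We prove that every
finite signed measure is the initial datum of a minimal and a maximal global
solution. For $L^p$ data the two coincide if the noise is strong enough at
infinity, or if $b'(z)\le C(1+|z|^{2p})$. The exponent $2p$ is optimal, even for
drifts of linear growth. This answers two questions of Foondun, Khoshnevisan, and
Nualart, and shows that the uniqueness part of their theorem needs an additional
hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the stochastic partial differential equation (SPDE)
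\begin{equation}\label{SHE}
 \partial_tu(t,x)=\tfrac12\partial_x^2u(t,x)+b(u(t,x))+\sigma(u(t,x))\dot W(t,x)
\end{equation}
on $(0,\infty)\times(0,1)$, with $u(t,0)=u(t,1)=0$. Here $\dot W$ is a space-time
white noise relative to a filtration $\{\sF_t\}$ that satisfies the usual
conditions. The initial datum $u_0$ is a nonrandom finite signed measure on
$(0,1)$; functions in $L^1[0,1]$ are identified with measures. The coefficients
are as follows.

\begin{assumption}\label{ass}
The functions $b,\sigma:\R\to\R$ are locally Lipschitz. There exist $\gamma<3/2$,
$\theta<2$, and a nondecreasing $g:[0,\infty)\to[1,\infty)$ such that
$|\sigma(z)|=O(|z|^\gamma)$ and $g(|z|)=O(|z|^\theta)$ as $|z|\to\infty$, and
\[
 |b(z)|\le(1+|z|)\,g(|z|)\quad\forall z\in\R,\qquad
 \int_1^\infty\frac{\d z}{z\,g(z)}=\infty.
\]
\end{assumption}

This covers $|b(z)|=O(|z|\log|z|)$, as well as $O(|z|\log|z|\log\log|z|)$, and
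every Lipschitz $\sigma$. It does not restrict the size of the local Lipschitz
constants.

Foondun, Khoshnevisan, and Nualart \cite[Theorem 1.3]{FKN} state that \eqref{SHE}
is well posed for short times when $u_0\in L^2[0,1]$, $\sigma$ is bounded and
Lipschitz, and $b$ is locally Lipschitz with $|b(z)|=O(|z|\log|z|)$. They ask
whether this remains so for $u_0\in L^p[0,1]$ with $p<2$, and for every Lipschitz
$\sigma$ \cite[Open Problems 1.4 and 1.5]{FKN}. We will see that existence holds
in much greater generality, whereas uniqueness can fail even under their hypotheses.

Let $G_t(x,y)=2\sum_{n\ge1}\sin(n\pi x)\sin(n\pi y)\e^{-n^2\pi^2t/2}$ be the
Dirichlet heat kernel, and let $\Gamma_t(x)=(2\pi t)^{-1/2}\e^{-x^2/(2t)}$. For a
finite signed measure $\mu$ on $(0,1)$ define
\[
 (\cG_t\mu)(x)=\int G_t(x,y)\,\mu(\d y),\qquad
 H_\mu(t,x)=1+\int\Gamma_t(x-y)\,|\mu|(\d y).
\]
We write $\sD(T)=(0,T]\times[0,1]$.

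\begin{definition}\label{def}
A \emph{solution} to \eqref{SHE} is an adapted random field $u$, a.s.\ continuous
on $(0,\infty)\times[0,1]$, with the following properties:
\begin{enumerate}
\item[(i)] For all $0<s<t$ and $x\in[0,1]$, almost surely,
\begin{equation}\label{mild}\begin{split}
 u(t,x)=(\cG_{t-s}u(s))(x)&+\int_{(s,t)\times[0,1]}G_{t-r}(x,y)\,b(u(r,y))\,\d r\,\d y\\
 &+\int_{(s,t)\times[0,1]}G_{t-r}(x,y)\,\sigma(u(r,y))\,W(\d r\,\d y).
\end{split}\end{equation}
\item[(ii)] As $t\to0+$, $\int_0^1u(t,x)\phi(x)\,\d x\to\int\phi\,\d u_0$ in
probability for every $\phi\in C[0,1]$ with $\phi(0)=\phi(1)=0$. In addition,
\[
 \lim_{M\to\infty}\limsup_{t\to0+}\P\{\|u(t)\|_{L^1}>M\}=0.
\]
\end{enumerate}
\end{definition}

Stochastic integrals are those of Walsh \cite{Walsh}, extended by localization.
No bound on $\|u(t)\|_{L^\infty}$ near $t=0$ is imposed. For instance, (ii) holds
whenever $u(t)\to u_0$ in $L^1[0,1]$ in probability. Our first result is the
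following.

\begin{theorem}\label{th:exist}
Suppose that Assumption \ref{ass} holds and $u_0$ is a finite signed measure. Then
\eqref{SHE} has solutions $\underline u$ and $\bar u$, defined for all time and
adapted to the filtration of the noise, such that $\underline u\le u\le\bar u$
a.s.\ for every solution $u$. Moreover, there exists
$\delta=\delta(\gamma,\theta)>0$ such that every solution $u$ satisfies the
following:
\begin{enumerate}
\item For every $k\ge1$ there exists $C>0$ such that, for all $T\in(0,1]$,
\[
 \P\big\{|u(t,x)-(\cG_tu_0)(x)|\le t^\delta H_{u_0}(t,x)\ \ \forall(t,x)\in\sD(T)\big\}
 \ge1-CT^k.
\]
\item The integral of $|b(u)|+\sigma(u)^2$ over $\sD(1)$ is a.s.\ finite, and
\eqref{mild} holds also for $s=0$, with $u(0)=u_0$. That is, $u$ is a random-field
solution.
\item If $u_0\in L^p[0,1]$, $1\le p<\infty$, then $\|u(t)-u_0\|_{L^p}\to0$ and
$t^{1/(2p)}\|u(t)\|_{L^\infty}\to0$ a.s.\ as $t\to0+$.
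\item If $\sigma$ is bounded and $|b(z)|=O(|z|\log|z|)$, then for every $r\in(0,2)$
there exists a nonrandom $t_0>0$ such that
$\E\exp\{\sup_{\sD(t_0)}(|u|/H_{u_0})^r\}<\infty$.
\end{enumerate}
\end{theorem}

If $u_0\in L^p[0,1]$, then $H_{u_0}(t,x)\le Ct^{-1/(2p)}$ on $\sD(1)$. Thus (4)
replaces the exponent $2/3$ of \cite[Theorem 1.3]{FKN} by any $r<2$. The condition
$\gamma<3/2$ cannot be relaxed to $\gamma=3/2$; see Proposition \ref{pr:3/2}.

The next two theorems concern uniqueness. Below, $b'$ is the derivative of $b$,
which exists almost everywhere.

\begin{theorem}\label{th:unique}
Suppose that Assumption \ref{ass} holds and $u_0\in L^p[0,1]$, where
$1\le p<\infty$. Then the solution is unique under either of the following
conditions:
\begin{enumerate}
\item[(a)] $\max\{b'(z),0\}=O(|z|^{2p})$ as $|z|\to\infty$;
\item[(b)] $|b(z)|\le C|z|^\beta|\sigma(z)|$ for all large $|z|$, where $C>0$ and
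$0\le\beta<3p/2$.
\end{enumerate}
The same is true for every finite signed measure $u_0$ if we set $p=1$ and replace
$O$ by $o$ in {\rm(a)}.
\end{theorem}

Condition (a) is one-sided and does not involve $\sigma$. Condition (b) involves
no derivatives. It holds if $|b(z)|=O(|z|\log|z|)$ and
$\liminf_{|z|\to\infty}|\sigma(z)|>0$, for example when $\sigma(z)=1$ or
$\sigma(z)=z$.

\begin{theorem}\label{th:non}
Let $1\le p<\infty$, $\kappa>2p$, and $\sigma\equiv0$. There exist
$u_0\in L^p[0,1]$ and a locally Lipschitz function $b$, with
\[
 0\le b(z)\le|z|\quad\text{and}\quad|b'(z)|\le|z|^\kappa,
\]
such that $\underline u(t,\frac12)<\bar u(t,\frac12)$ along a sequence of times
$t$ that tends to zero.
\end{theorem}

Hence the exponent $2p$ in (a) is optimal for every $p$. When $p=2$, this example
satisfies the hypotheses of \cite[Theorem 1.3]{FKN}. By Theorem \ref{th:exist},
both of its solutions lie in the uniqueness class of that theorem. Therefore the
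uniqueness assertion there is false as stated. The gap is in Step 2 of
\cite[\S7]{FKN}, where a truncation of $b$ is taken to have a Lipschitz constant
of order $\log(1/t)$ at time $t$. This is verified in Step 1 there for a model
drift, but it does not follow from a growth bound on $b$. The existence assertion
is correct, and is contained in Theorem \ref{th:exist}.

Our example has no noise, and we have not been able to decide the following.

\begin{OP}
Can uniqueness fail when $\sigma$ has compact support and is not identically zero?
\end{OP}

Let us describe the closest earlier work. The problem of $L^2$ data was raised by
Dalang, Khoshnevisan, and Zhang \cite{DKZ}. For such data, Shang, Wang, and Zhang
\cite{SWZ} prove weak existence when $b$ is continuous with $L\log L$ growth and
$\sigma$ is continuous with sublinear power growth. They prove pathwise uniqueness
when $b$ is locally log-Lipschitz and $\sigma$ is Lipschitz. Agresti, Germ, and
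Veraar \cite{AGV} develop a local theory in critical Besov spaces, and combine it
with \cite{DKZ,FKN} to obtain global solutions. They assume polynomial bounds on
$|b'|$ and $|\sigma'|$. For instance, they reach $L^p$ for every $p>1$ when $|b'|$
grows at most quadratically and $\sigma$ is Lipschitz \cite[Remark 3.13]{AGV}.
Their spaces also contain distributions that are not measures, which we do not
treat. The exponent $2p$ is the one that scaling predicts, and is familiar for
power nonlinearities \cite{Weissler,BC,AGV}. The point of Theorem \ref{th:non} is
that it remains the threshold when $b$ itself grows only linearly.

For bounded data and $b=0$, Mueller \cite{M91,M98,M00} showed that the exponent
$3/2$ separates long-time existence from blowup. The role of Osgood's condition
is explained in \cite{BG,FN}. Salins \cite{Salins} excludes blowup on the circle
for bounded data, Osgood drifts, and $|\sigma(z)|=O(|z|^{3/2})$, under a polynomial
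lower bound on $|\sigma|$. We need no lower bound, but we exclude the endpoint. For
unbounded data, Osgood's condition by itself does not even give local existence
\cite[Theorem 5.1]{LRS}.

The main new ingredient is a pathwise estimate. With high probability, the
solution stays within $t^\delta H_{u_0}$ of the heat flow for a short time. This
uses only the growth of $b$ and $\sigma$. As a result, the solutions that start at
time $s$ from $\cG_su_0\pm s^\delta H_{u_0}(s)$ converge monotonically as $s$ runs
through a sparse sequence, and no Lipschitz bound is needed at large values.
Several tools are borrowed. Weighting by the heat flow of the data follows Chen
and Dalang \cite{CD}, and the factorization method is from \cite{DPKZ}. Control of
blowup through the total mass is due to Mueller \cite{M91,M98}; see also
\cite{Salins}. The combination of Girsanov's theorem with comparison goes back to
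Gy\"ongy and Pardoux \cite{GP}.

The paper is arranged as follows. In \S2 we recall standard facts about bounded
data. The short-time estimate is proved in \S3, and blowup is excluded in \S4.
Sections 5--7 contain the proofs of the three theorems, and \S8 treats the exponent
$3/2$.

Throughout, $\|X\|_k=\E(|X|^k)^{1/k}$, and $\|\cdot\|_{L^p}$ is the norm of
$L^p[0,1]$. The constant $C$ may change from line to line. By Assumption \ref{ass}
we may fix $\eta=\eta(\gamma,\theta)\in(0,\frac14)$ such that
\begin{equation}\label{growth}
 |b(z)|\le C(1+|z|)^{3-2\eta},\qquad|\sigma(z)|\le C(1+|z|)^{\frac32-2\eta}.
\end{equation}
We set $\delta=\eta/4$.

\section{Bounded initial data}

Let $S$ be a finite stopping time, and let $f$ be an $\sF_S$-measurable random
function with $\|f\|_{L^\infty}<\infty$ a.s. The \emph{solution from $(S,f)$} is
the solution of \eqref{mild} with $(s,u(s))$ replaced by $(S,f)$. By shifting the
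noise one may always take $S=0$. We use three standard facts, valid for locally
Lipschitz coefficients.

\smallskip\noindent\textbf{(F1)}
The solution from $(S,f)$ exists and is unique up to a blowup time $\zeta>S$. If
$\zeta<\infty$, then $\|u(t)\|_{L^\infty}$ is unbounded as $t\uparrow\zeta$. The
field $u(t)-\cG_{t-S}f$ is continuous on $[S,\zeta)\times[0,1]$. The solution can
be restarted at stopping times, and it satisfies the weak form of \eqref{SHE} for
$C^2$ test functions that vanish at $0$ and $1$. If $(S,f)$ is nonrandom, then $u$
is adapted to the noise, and the law of $(u,W)$ does not depend on the probability
space. This follows from the Lipschitz theory \cite[Chapter 3]{Walsh} by
truncating the coefficients.

\smallskip\noindent\textbf{(F2)}
Let $u_j$ and $u$ be the solutions from $(s,f_j)$ and $(s,f)$, and let $t>s$.
Suppose that, almost surely, $\|f_j-f\|_{L^1}\to0$ and the fields $u_j,u$ are
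bounded on $[s,t]\times[0,1]$ uniformly in $j$. Then $u_j(t,x)\to u(t,x)$ in
probability. Indeed, truncation reduces this to Lipschitz coefficients and
uniformly bounded data. In that case it follows from Gronwall's lemma, since
$\|\cG_r(f_j-f)\|_{L^\infty}\to0$ boundedly for every $r>0$.

\smallskip\noindent\textbf{(F3)}
Let $u_1,u_2$ be the solutions from $(S,f_1),(S,f_2)$, with the same $\sigma$ and
with drifts $b_1\le b_2$. Almost surely on $\{f_1\le f_2\}$, we have $u_1\le u_2$
until one of them blows up. For Lipschitz coefficients and continuous data that
vanish at the boundary, this is the comparison theorem of \cite{DMP,GM}. The
general case follows by truncation, and by approximating $f_i$ with
$\cG_\varepsilon f_i$.

\section{A weighted estimate for short times}

The aim of this section is the following estimate. It depends on the datum only
through its $L^1$ norm.

\begin{proposition}\label{pr:local}
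Let $u$ be the solution from $(S,f)$. For $T\in(0,1]$, let $E$ be the event that
$\zeta>S+T$ and
\[
 |u(S+t,x)-(\cG_tf)(x)|\le\tfrac16t^\delta H_f(t,x)\qquad\forall(t,x)\in\sD(T).
\]
Then for all $M,k\ge1$,
\[
 \P\big(\{1+\|f\|_{L^1}\le M\}\setminus E\big)\le C_k(M^2T^\delta)^k,
\]
where $C_k$ does not depend on $(S,f,M,T)$.
\end{proposition}

We first record some properties of $H=H_\mu$. Since
$0\le G_t(x,y)\le\Gamma_t(x-y)$, we have $|\cG_t\mu|\le H(t)-1$. For $t\in(0,1]$,
\begin{equation}\label{H1}
 \|H(t)\|_{L^1}\le1+\|\mu\|_{\TV},\qquad
 \|H(t)\|_{L^\infty}\le(1+\|\mu\|_{\TV})\,t^{-1/2}.
\end{equation}
If $\mu\in L^p[0,1]$ with $p<\infty$, then Young's inequality and approximation by
bounded functions give
\begin{equation}\label{Hp}
 \|H(t)\|_{L^p}\le1+\|\mu\|_{L^p},\qquad
 \|H(t)\|_{L^\infty}=o(t^{-1/(2p)})\quad\text{as }t\to0+.
\end{equation}

\begin{lemma}\label{lem:H}
For all $0<s<t$, $x\in[0,1]$, and $q\ge1$,
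\[
 \int_0^1[\Gamma_{t-s}(x-y)H(s,y)]^q\,\d y
 \le\Big(\frac t{s(t-s)}\Big)^{(q-1)/2}H(t,x)^q.
\]
\end{lemma}

\begin{proof}
The case $q=1$ is the semigroup property. Completing the square shows that
$\Gamma_{t-s}(x-y)\Gamma_s(y-z)\le\{t/(s(t-s))\}^{1/2}\Gamma_t(x-z)$. Hence
$\Gamma_{t-s}(x-y)H(s,y)\le\{t/(s(t-s))\}^{1/2}H(t,x)$ for all $y$. Apply this
bound to $q-1$ of the $q$ factors.
\end{proof}

Write $\W_X(t,x)=\int_{\sD(t)}G_{t-s}(x,y)X(s,y)\,W(\d s\,\d y)$. When $X$ is
bounded and predictable, we use the continuous version of $\W_X$.

\begin{lemma}\label{lem:W}
Let $f$ be bounded and $\sF_0$-measurable, and put $H=H_f$. Let $X$ be bounded and
predictable, with $|X(s,y)|\le s^{\eta-\frac14}H(s,y)$ on $\sD(1)$. Then
\[
 \Xi=\sup_{(t,x)\in\sD(1)}\frac{|\W_X(t,x)|}{t^{2\delta}H(t,x)}
\]
satisfies $\|\Xi\|_k\le C\sqrt k$ for all $k\ge1$, where $C$ depends only on $\eta$.
\end{lemma}

\begin{proof}
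Let $Y(r,y)=\int_{\sD(r)}(r-s)^{-\eta}G_{r-s}(y,z)X(s,z)\,W(\d s\,\d z)$. Because
$H$ is $\sF_0$-measurable, $Y(r,y)/H(r,y)$ is a stochastic integral. By Lemma
\ref{lem:H} with $q=2$, its quadratic variation is at most
\[
 r^{1/2}\int_0^r(r-s)^{-2\eta-\frac12}s^{2\eta-1}\,\d s,
\]
which is a finite constant independent of $r$. The Burkholder--Davis--Gundy
inequality gives $\|Y(r,y)/H(r,y)\|_k\le C\sqrt k$. Let $\xi$ be the norm of $Y/H$
in $L^{3/\eta}(\sD(1))$. Minkowski's inequality yields $\|\xi\|_k\le C\sqrt k$ for
$k\ge3/\eta$, and hence for all $k\ge1$.

By the stochastic Fubini theorem,
\[
 \W_X(t,x)=\frac{\sin(\pi\eta)}\pi\int_{\sD(t)}(t-r)^{\eta-1}G_{t-r}(x,y)Y(r,y)\,\d r\,\d y
 \quad\text{a.s.}
\]
Let $q$ be the exponent conjugate to $3/\eta$. H\"older's inequality and Lemma
\ref{lem:H} give
\[
 \frac{|\W_X(t,x)|}{H(t,x)}
 \le\xi\bigg(\int_0^t(t-r)^{(\eta-1)q}\Big(\frac t{r(t-r)}\Big)^{(q-1)/2}\d r\bigg)^{1/q}
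 =C\xi\,t^{\eta/2}.
\]
The integral converges because $(1-\eta)q+\frac12(q-1)<1$. By continuity, the bound
holds a.s.\ simultaneously for all $(t,x)\in\sD(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:local}]
Take $S=0$. By restricting to events in $\sF_0$, we may assume that
$1+\|f\|_{L^1}\le M$ and that $f$ is bounded by a constant. Then $H=H_f$ is
bounded. Define
\[
 \tau=1\wedge\inf\{t\in(0,\zeta):\ |u(t,x)|>2H(t,x)\text{ for some }x\}.
\]
By (F1), $0<\tau<\zeta$. For $s\le\tau$, \eqref{growth} and \eqref{H1} give
\[
 |b(u(s,y))|\le CM^2s^{\eta-1}H(s,y),\qquad
 |\sigma(u(s,y))|\le CM^2s^{\eta-\frac14}H(s,y).
\]
Apply Lemma \ref{lem:H}, with $q=1$, to the drift, and Lemma \ref{lem:W} to
$X=\sigma(u)\1_{(0,\tau]}/(CM^2)$. We obtain
\[
 |u(t,x)-(\cG_tf)(x)|\le CM^2(1+\Xi)\,t^{2\delta}H(t,x)\qquad\text{on }\sD(\tau).
\]
Suppose that $CM^2(1+\Xi)T^\delta\le\frac16$. Then the required inequality holds on
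$\sD(\tau\wedge T)$. In particular $|u|\le\frac76H$ there, so $\tau\ge T$ by
continuity, and $E$ occurs. Markov's inequality for $1+\Xi$ completes the proof.
\end{proof}

\section{Absence of blowup}

\begin{proposition}\label{pr:global}
Under Assumption \ref{ass}, the solution from $(S,f)$ has $\zeta=\infty$ a.s.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Take $S=0$. Let $v$ be the solution from $(0,0)$ with drift zero,
and put
\[
 \tau=1\wedge\inf\{t>0:\|v(t)\|_{L^\infty}\ge1\}>0.
\]
It suffices to show that $\zeta>\tau$ a.s.\ for every $f$. Indeed, by restarting we
then find that $\zeta$ exceeds every partial sum of a sequence of independent
copies of $\tau$.

By (F3), $u$ lies between the solutions with drifts $\pm|b|$ and data $\pm|f|$. The
lower one is treated like the upper one after a change of sign. We may therefore
assume that $b\ge0$ and $0\le f\le R$ for a constant $R$. For $t\le\tau$ with
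$t<\zeta$, we then have $u\ge v\ge-1$, and so
\[
 m(t):=2+\int_0^1(u(t,x)-v(t,x))\,\d x\ge1+\|u(t)\|_{L^1}.
\]
Test the equation for $u-v\ge0$ against the concave function $1-(2x-1)^{2n}$, and
let $n\to\infty$. This shows that
\begin{equation}\label{mass}
 m(t)=m(0)+\int_{\sD(t)}b(u)\,\d s\,\d x+N(t)-A(t),
\end{equation}
where $N$ is a continuous local martingale and $A$ is continuous and nondecreasing.

Let $M_j=\exp(2^j)$ and $K=2+3/(2\delta)$. For all $j$ such that $M_j>2(1+R)$,
define
\[
 \rho_j=\tau\wedge\inf\{t>0:\ m(t)\ge M_j\text{ or }\|u(t)\|_{L^\infty}\ge M_j^K\}.
\]
Then $0<\rho_j<\zeta$. It remains to show that, a.s., $\rho_j=\tau$ for some $j$.

\smallskip\textbf{Step 2.} Write $M=M_j$ and $T=M^{-3/\delta}$. For each integer
$i\in[0,1/T]$, apply Proposition \ref{pr:local} at time $iT$, on the event
$\{iT<\rho_j\}$, with time horizon $2T$ and $k=1+3/\delta$. The total probability
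of the exceptional events is at most $C(1+1/T)M^{-k}\le C/M$. Outside these events,
\eqref{H1} gives
\[
 \|u(t)\|_{L^\infty}\le2MT^{-1/2}<M^K
\]
whenever $iT<\rho_j$ and $(i+1)T\le t\le(i+2)T$. Also,
$\|u(t)\|_{L^\infty}\le2(1+R)$ for $t\le T$. Hence
$\P\{\|u(\rho_j)\|_{L^\infty}\ge M_j^K\}\le C/M_j$. By the Borel--Cantelli lemma,
almost surely for all large $j$,
\begin{equation}\label{alt}
 \rho_j<\tau\quad\Longrightarrow\quad m(\rho_j)=M_j.
\end{equation}

\smallskip\textbf{Step 3.} Let $g_j=g(M_{j+1}^K)$ and $\Delta_j=2^{j-1}/g_j$. On
$[\rho_j,\rho_{j+1}]$ we have $\int_0^1b(u(t,x))\,\d x\le g_jm(t)$. By
\eqref{mass}, the process $\e^{-g_j(t-\rho_j)}m(t)$ is a nonnegative
supermartingale on that interval, and it starts at or below $M_j$. Therefore,
\[
 \P\{m(\rho_{j+1})=M_{j+1},\ \rho_{j+1}-\rho_j\le\Delta_j\}
 \le\e^{g_j\Delta_j}M_j/M_{j+1}=M_j^{-1/2}.
\]
These probabilities are summable. In view of \eqref{alt}, almost surely on the
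event that $\rho_j<\tau$ for all $j$, we have $\rho_{j+1}-\rho_j>\Delta_j$ for all
large $j$. On the other hand,
\[
 4K\Delta_j\ge\int_{K2^{j+1}}^{K2^{j+2}}\frac{\d r}{g(\e^r)},
\]
so $\sum_j\Delta_j=\infty$ by Assumption \ref{ass}. Since $\rho_j\le1$, that event
has probability zero.
\end{proof}

\section{Proof of Theorem \ref{th:exist}}

In the rest of the paper, $h(t)=\cG_tu_0$ and $H=H_{u_0}$. In Steps 1--3, $u$ is an
arbitrary solution. By (F1), after time $s>0$ it agrees with the solution from
$(s,u(s))$.

\smallskip\textbf{Step 1.} We prove (1). We first claim that
$\varepsilon_s=\|u(s)-h(s)\|_{L^1}$ tends to zero in probability as $s\to0+$. Fix
$t\in(0,1]$. By Proposition \ref{pr:local} and \eqref{H1}, for $s<t$,
\[
 \P\{\|u(t)-\cG_{t-s}u(s)\|_{L^1}>Mt^\delta\}
 \le\P\{1+\|u(s)\|_{L^1}>M\}+CM^2t^\delta.
\]
By Definition \ref{def}(ii), each sine coefficient of $u(s)$ converges in
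probability to that of $u_0$. These coefficients are at most a constant multiple of
$\|u(s)\|_{L^1}$, which is bounded in probability. Hence $\cG_{t-s}u(s)\to h(t)$
uniformly, in probability, as $s\to0+$. Consequently,
\[
 \P\{\varepsilon_t>2Mt^\delta\}\le\limsup_{s\to0+}\P\{1+\|u(s)\|_{L^1}>M\}+CM^2t^\delta.
\]
Let $t\to0$ and then $M\to\infty$ to obtain the claim.

Next, for $t>s$,
\[
 H_{u(s)}(t-s)\le H(t)+\frac{\varepsilon_s}{\sqrt{t-s}},\qquad
 |\cG_{t-s}u(s)-h(t)|\le\frac{\varepsilon_s}{\sqrt{t-s}}.
\]
Apply Proposition \ref{pr:local} with $M=2+\|u_0\|_{\TV}$. With probability at
least $1-\P\{\varepsilon_s>1\}-CT^{k\delta}$,
\[
 |u(t)-h(t)|\le\tfrac16t^\delta H(t)+\frac{2\varepsilon_s}{\sqrt{t-s}}
 \qquad\forall t\in(s,T].
\]
Let $s\to0$ along a sequence on which $\varepsilon_s\to0$ a.s. The last event
occurs for infinitely many such $s$ with probability at least $1-CT^{k\delta}$.
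Since $k$ is arbitrary, (1) follows.

\smallskip\textbf{Step 2.} By (1), almost surely $|u(t)-h(t)|\le t^\delta H(t)$ for
all small $t$. Together with \eqref{Hp}, and the fact that $h(t)\to u_0$ in $L^p$,
this proves (3). It also shows, by continuity, that
\begin{equation}\label{uH}
 \sup_{\sD(1)}|u|/H<\infty\quad\text{a.s.}
\end{equation}
Let $u_0\in L^p[0,1]$, or let $p=1$ if $u_0$ is a general measure. By \eqref{H1}
and \eqref{Hp}, $\|H(t)\|_{L^r}^r\le Ct^{-(r-p)/(2p)}$ for $r\ge p$. Hence
\begin{equation}\label{ur}
 \int_{\sD(1)}|u|^r\,\d t\,\d x<\infty\quad\text{a.s., for all }r\in[0,3p).
\end{equation}
By \eqref{growth}, $|b(u)|+\sigma(u)^2$ is a.s.\ integrable over $\sD(1)$. We may
thus let $s\to0$ in \eqref{mild}, which proves (2).

\smallskip\textbf{Step 3.} Assume the hypotheses of (4), and let
$\xi=\sup_{\sD(1)}|\W_{\sigma(u)}|$. By Lemma \ref{lem:W} with $f=0$, $\xi$ is
sub-Gaussian. Let $M=1+\|u_0\|_{\TV}$ and $\phi(t)=\e+\sup_x|u(t,x)|/H(t,x)$. The
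function $\phi$ is a.s.\ bounded on $(0,1]$ by \eqref{uH}. Since
$\e+|u|\le\phi H$, part (2), Lemma \ref{lem:H}, and \eqref{H1} yield
\[
 \phi(t)\le\Phi(t):=4+\xi+C\int_0^t\phi(s)\log\big(\phi(s)Ms^{-1/2}\big)\,\d s.
\]
Thus $(\log\Phi)'(t)\le C\log\Phi(t)+C\log(Mt^{-1/2})$. Gronwall's lemma gives
$\Phi(t)\le C'(4+\xi)^{\exp(Ct)}$ for $t\le1$, with nonrandom $C'$. Choose
$t_0\in(0,1]$ with $r\exp(Ct_0)<2$ to obtain (4).

\smallskip\textbf{Step 4.} We turn to existence. For $s\in(0,1]$ put
\[
 f_s^\pm=h(s)\pm s^\delta H(s),
\]
and let $u_s^\pm$ be the solution from $(s,f_s^\pm)$. It is global by Proposition
\ref{pr:global}. If $f=f_s^\pm$, then $|f|\le2H(s)$. By Lemma \ref{lem:H}, for $t>s$,
\[
 H_f(t-s)\le3H(t),\qquad|\cG_{t-s}f-h(t)|\le s^\delta H(t).
\]
Proposition \ref{pr:local}, with $M=3+2\|u_0\|_{\TV}$, therefore gives
\begin{equation}\label{trap}
 \P\{f_t^-\le u_s^\pm(t)\le f_t^+\}\ge1-Ct^\delta
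 \qquad\text{whenever }2s^\delta\le t^\delta\le1.
\end{equation}
Fix nonrandom times $s_j\in(0,1]$ with $2s_{j+1}^\delta\le s_j^\delta$. By
\eqref{trap}, the Borel--Cantelli lemma, and (F3), almost surely for all large $j$,
\[
 u_{s_j}^-\le u_{s_{j+1}}^-\le u_{s_{j+1}}^+\le u_{s_j}^+
 \quad\text{on }(s_j,\infty)\times[0,1].
\]
Hence the pointwise limits
\begin{equation}\label{limits}
 \underline u=\lim_{j\to\infty}u_{s_j}^-,\qquad\bar u=\lim_{j\to\infty}u_{s_j}^+
\end{equation}
exist and are adapted to the noise. The approximations are a.s.\ bounded on compact
subsets of $(0,\infty)\times[0,1]$, uniformly in large $j$.

Fix $r>0$. Then $u_{s_j}^+(r)\to\bar u(r)$ boundedly. By (F2) and Proposition
\ref{pr:global}, after time $r$ the field $\bar u$ is a modification of the solution
from $(r,\bar u(r))$. Since $r$ is arbitrary, $\bar u$ has a continuous modification
that satisfies Definition \ref{def}(i), and we use it from now on. The bound
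\eqref{trap} passes to the limit. So $\|\bar u(t)-h(t)\|_{L^1}\to0$ in probability,
which implies Definition \ref{def}(ii). The same argument applies to $\underline u$.

\smallskip\textbf{Step 5.} Let $u$ be any solution. By (1), almost surely
$f_{s_j}^-\le u(s_j)\le f_{s_j}^+$ for all large $j$. By (F3) and \eqref{limits},
$\underline u\le u\le\bar u$. In particular, the limits in \eqref{limits} do not
depend on the choice of the sequence $\{s_j\}$. \qed

\section{Proof of Theorem \ref{th:unique}}

It suffices to prove that $\underline u=\bar u$.

\smallskip\textbf{Case (a).} Let $\Lambda(t)$ be the essential supremum of
$\max\{b'(z),0\}$ over $|z|\le2\|H(t)\|_{L^\infty}$. By \eqref{Hp}, or by \eqref{H1}
when $u_0$ is a general measure, $\Lambda(t)=o(1/t)$. Choose $t_*\in(0,1]$ such that
$\Lambda(t)\le\delta/(2t)$ for $t\le t_*$. Let $\tau$ be the minimum of $t_*$ and
the first time at which $f_t^-\le\underline u(t)\le\bar u(t)\le f_t^+$ fails. By
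Theorem \ref{th:exist}(1), $\tau>0$ a.s. Define
\[
 m(t)=\int_0^1(\bar u(t,x)-\underline u(t,x))\sin(\pi x)\,\d x\ge0.
\]
For $t\le\tau$, both solutions are bounded in absolute value by $2H(t)$. Therefore,
\[
 m(t)\le Ct^\delta,\qquad
 b(\bar u)-b(\underline u)\le\frac\delta{2t}(\bar u-\underline u).
\]
By the weak form of \eqref{SHE}, $t^{-\delta/2}m(t)$ is a nonnegative local
supermartingale on $[s,\tau]$ for every $s>0$. Hence, for $0<s<t$,
\[
 \E\big[(t\wedge\tau)^{-\delta/2}m(t\wedge\tau);\ \tau>s\big]\le Cs^{\delta/2}.
\]
Let $s\to0$ to see that $\bar u(t)=\underline u(t)$ a.s.\ on $\{\tau>t\}$. By (F1),
the two solutions agree at all later times on that event. Finally,
$\P\{\tau>t\}\to1$ as $t\to0+$.

\smallskip\textbf{Case (b).} Let $b_1$ be the product of $b$ and a compactly
supported Lipschitz cutoff, with values in $[0,1]$, that equals one on a large
interval. Then $b=b_1+\sigma\vartheta$, where $\vartheta$ is measurable and
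$|\vartheta(z)|\le C|z|^\beta$. The drift $b_1$ satisfies (a).

Let $u$ be a solution, and fix $T,N>0$. By \eqref{ur},
$V_t(u)=\int_{\sD(t)}\vartheta(u)^2\,\d s\,\d x$ is a.s.\ finite for all $t$. Put
$\tau=T\wedge\inf\{t:V_t(u)\ge N\}>0$ and
\[
 \frac{\d\Q}{\d\P}
 =\exp\Big(-\int_{\sD(\tau)}\vartheta(u)\,\d W-\tfrac12V_\tau(u)\Big).
\]
By Girsanov's theorem,
$\d\widetilde W=\d W+\1_{(0,\tau]}\vartheta(u)\,\d s\,\d x$ is a white noise under
$\Q$. Let $\tilde u=u$ up to time $\tau$. After $\tau$, let $\tilde u$ be the
solution from $(\tau,u(\tau))$ with drift $b_1$ and noise $\widetilde W$. Under
$\Q$, the field $\tilde u$ is a solution with drift $b_1$ and initial datum $u_0$.
By Case (a), \eqref{limits}, and (F1), the $\Q$-law of $(\tilde u,\widetilde W)$
does not depend on the choice of $u$.

The events $\{V_T(u)<N\}$ and $\{V_T(\tilde u)<N\}$ coincide, and on them
$u=\tilde u$ on $\sD(T)$. So for every bounded Borel function $F$ and
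$(t,x)\in\sD(T)$,
\[
 \E\big[F(u(t,x));\,V_T(u)<N\big]
 =\E_\Q\Big[F(\tilde u(t,x))\,
 \e^{\int_{\sD(T)}\vartheta(\tilde u)\,\d\widetilde W-\frac12V_T(\tilde u)};\,
 V_T(\tilde u)<N\Big].
\]
The right-hand side does not depend on $u$. Let $N\to\infty$ to see that
$\underline u(t,x)$ and $\bar u(t,x)$ have the same law. Since they are ordered,
they are equal a.s. \qed

\section{Proof of Theorem \ref{th:non}}

The datum will consist of nested plateaus of heights $a_n\to\infty$. Just above
each height the drift has a steep ramp. A small excess on plateau $n+1$ is amplified
by its ramp, and then lifts plateau $n$ onto the next ramp. Without that excess,
every plateau stays below its ramp.

Write $\sL=\partial_t-\frac12\partial_x^2$. We use the maximum principle in the
following form. If $w\le0$ on the parabolic boundary of a rectangle, and
$\sL w\le cw$ a.e.\ on $\{w>0\}$ for a constant $c$, then $w\le0$. We apply it only
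to continuous functions for which $\sL w$ is bounded.

\smallskip\textbf{Step 1: The construction.} Choose $\lambda\in(2/\kappa,1/p)$, and
then $\nu\in(0,\lambda/10)$ with $2+3\nu\le\kappa\lambda$. Let
$\ell_{n+1}=\ell_n^{3/\nu}$ for $n\ge1$. We take $\ell_1>0$ so small that the
inequalities below hold for all $n$. Put $a_0=0$ and
\[
 a_n=\ell_n^{-\lambda},\quad L_n=\ell_n^{-2-3\nu},\quad t_n=\ell_n^{2+2\nu},\quad
 \epsilon_n=\ell_{n+1}^{3-\lambda/2},\quad z_n=a_n+\epsilon_n.
\]
Note that $a_n$, $L_n$, and $1/t_n$ are at most $\ell_{n+1}^{-\nu}$. Define
\[
 b=\sum_{n\ge1}b_n,\qquad b_n(z)=\big(a_n-L_n|z-z_n-a_n/L_n|\big)_+.
\]
The tents $b_n$ are supported in the disjoint intervals $[a_n,a_n+1]$. Moreover,
\begin{equation}\label{bn}
 b_n(z)\le\min\{a_n,\,L_n(z-z_n)_+\},\qquad
 b(z)=L_n(z-z_n)\ \text{ on }[z_n,z_n+a_n/L_n].
\end{equation}
Thus $0\le b(z)\le|z|$. Also $|b'(z)|\le|z|^\kappa$, because $L_n\le a_n^\kappa$.

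Fix an integer $d\ge12/\nu$. We need a compactly supported function $\psi$ with
$|\psi|\le1$, $\psi=1$ on $[-1,1]$, and $\int x^j\psi(x)\,\d x=0$ for $0\le j<d$. To
find one, choose bounded functions $\chi_0,\dots,\chi_{d-1}$, supported in $[1,2]$,
such that $\int x^j\chi_i(x)\,\d x=\1_{\{i=j\}}$ for $0\le j<d$. Then, for large $A$,
take
\[
 \psi(x)=\1_{[-1,1]}(x)-\sum_{i<d}\Big(\int_{-1}^1y^i\,\d y\Big)A^{-i-1}\chi_i(x/A).
\]
Set $\psi_n(x)=\psi((x-\frac12)/\ell_n)$ and
\[
 u_0=\sum_{n\ge1}(a_n-a_{n-1})\psi_n.
\]
Since $\sum_na_n\ell_n^{1/p}<\infty$, we have $u_0\in L^p[0,1]$.

\smallskip\textbf{Step 2: The heat flow.} Let
$h_{>n}(t)=\sum_{i>n}(a_i-a_{i-1})\cG_t\psi_i$. Define the rectangles
\[
 R_n=\{t\le\ell_{n+1}^{2-\nu},\ |x-\tfrac12|\le\ell_{n+1}^{1-\nu}\},\qquad
 Q_n=\{t_n\le t\le2t_n,\ |x-\tfrac12|\le\sqrt{t_n}\}.
\]
We claim that
\begin{gather}
 h-h_{>n}\le a_n\ \text{ everywhere},\qquad
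 |h_{>n}|\le\epsilon_n/2\ \text{ off }R_n,\label{h1}\\
 |h-a_n|\le\epsilon_n\ \text{ on }Q_n.\label{h2}
\end{gather}
The first bound holds because $\psi\le1$.

For the second, the sine series gives $|\partial_y^dG_t(x,y)|\le Ct^{-(d+1)/2}$.
By Taylor's formula and the vanishing moments,
$|\cG_t\psi_i|\le C(\ell_i^2/t)^{(d+1)/2}$. This is at most $\ell_i^5$ when
$t>\ell_i^{2-\nu}$. If instead $t\le\ell_i^{2-\nu}$ and
$|x-\frac12|>\ell_i^{1-\nu}$, then $x$ is at distance at least
$\frac12\ell_i^{1-\nu}$ from the support of $\psi_i$. In that case
$|\cG_t\psi_i(x)|\le2\exp(-\ell_i^{-\nu}/8)\le\ell_i^5$. Hence
$|\cG_t\psi_i|\le\ell_i^5$ off $R_{i-1}$. The rectangles $R_i$ decrease, so off
$R_n$ we have $|h_{>n}|\le\sum_{i>n}a_i\ell_i^5\le\epsilon_n/2$.

Finally, the datum of $h-h_{>n}$ is bounded by $a_n$ in absolute value, and it
equals $a_n$ on $\{|x-\frac12|\le\ell_n\}$. The Gaussian bound for the exit time of
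Brownian motion from that interval gives
\[
 |h-h_{>n}-a_n|\le4a_n\exp(-\ell_n^{-2\nu}/16)\le\epsilon_n/2\quad\text{on }Q_n.
\]
Since $Q_n$ and $R_n$ are disjoint, \eqref{h2} follows.

We use \eqref{limits} with $s_j=t_j$. It suffices to prove that, for all $n\le N$,
\begin{equation}\label{goal}
 u_{t_N}^-(2t_n,\tfrac12)\le z_n,\qquad
 u_{t_N}^+(2t_n,\tfrac12)\ge z_n+a_n/L_n.
\end{equation}

\smallskip\textbf{Step 3: The lower solution.} Let $U$ be the solution from
$(t_N,h(t_N))$. By (F3), $u_{t_N}^-\le U$. We prove by downward induction on
$n\le N$ that, on the time interval $[t_N,\infty)$,
\begin{equation}\label{Pn}
 U\le z_n\ \text{ for }t\ge1/L_n,\qquad
 \iint\sum_{i\ge n}b_i(U)\,\d t\,\d x\le\ell_{n+1}^2.
\end{equation}
Since $2t_n\ge1/L_n$, this gives the first half of \eqref{goal}.

By \eqref{h1}, $h(t_N)\le z_N$. As $b(z_N)=0$, we get $U\le z_N$ at all times. This
proves \eqref{Pn} for $n=N$.

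Now let $n<N$, assume \eqref{Pn} for $n+1$, and write $\ell=\ell_{n+1}$. Put
\[
 y=U-h_{>n}-a_n,\qquad F=a_n\1_{R_n}+\sum_{i>n}b_i(U).
\]
By the induction hypothesis, $F$ vanishes for $t>\ell^{2-\nu}$, and
\[
 \|F\|:=\iint F\,\d t\,\d x\le2a_n\ell^{3-2\nu}+\ell_{n+2}^2\le3\ell^{3-3\nu}.
\]
By \eqref{h1}, $y\le0$ at time $t_N$, and clearly $y\le0$ at $x=0$ and $x=1$. Off
$R_n$, \eqref{bn} and \eqref{h1} give $b_n(U)\le L_n(y-\epsilon_n/2)_+$. If also
$y>0$, then $U>a_n-1$, so $b_i(U)=0$ for $i<n$. On $R_n$ we have
$\sum_{i\le n}b_i(U)\le a_n$. Consequently,
\begin{equation}\label{y}
 \sL y=b(U)\le F+L_n(y-\epsilon_n/2)_+\quad\text{on }\{y>0\}.
\end{equation}

The function $Y(t)=\e^{L_nt}\int_{t_N}^t\cG_{t-r}F(r)\,\d r$ is nonnegative and
satisfies $\sL Y\ge F+L_nY$. By the maximum principle, $y\le Y$. Because
$\ell^{2-\nu}\le1/(2L_n)$ and $\nu<\lambda/10$,
\[
 y(1/L_n,x)\le\e\sqrt{L_n}\,\|F\|\le9\ell^{3-7\nu/2}\le\epsilon_n/2.
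\]
After time $1/L_n$ we have $F=0$. So \eqref{y} and the maximum principle keep
$y\le\epsilon_n/2$ from then on. By \eqref{h1}, $U\le z_n$ for $t\ge1/L_n$. It
follows that
\[
 \iint\sum_{i\ge n}b_i(U)\,\d t\,\d x
 \le\|F\|+L_n\int_{t_N}^{1/L_n}\|Y(t)\|_{L^1}\,\d t\le(1+\e)\|F\|\le\ell^2.
\]
This completes the induction.

\smallskip\textbf{Step 4: The upper solution.} Now let $U=u_{t_N}^+$ and $w=U-h$.
Since $b\ge0$, we have $w(t)\ge\cG_{t-s}w(s)\ge0$ for $t\ge s\ge t_N$. We prove by
downward induction on $n\le N$ that
\begin{equation}\label{Bn}
 w\ge3\epsilon_n\quad\text{on }Q_n.
\end{equation}
For $n=N$ this holds because $w(t_N)\ge t_N^\delta$, so that
$w\ge t_N^\delta/2\ge3\epsilon_N$ on $Q_N$.

Assume \eqref{Bn}. By \eqref{h2}, $U\ge z_n+\epsilon_n$ on $Q_n$. On $Q_n$ define
\[
 v(t,x)=z_n+\epsilon_n\e^{c_n(t-t_n)}\cos\Big(\frac{\pi(x-\frac12)}{2\sqrt{t_n}}\Big),
 \qquad c_n=\frac1{t_n}\log\frac{a_n}{L_n\epsilon_n}>0.
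\]
Then $z_n\le v\le z_n+a_n/L_n$, and $v\le U$ on the parabolic boundary of $Q_n$. We
have $c_nt_n=O(\log(1/\ell_n))$, whereas $L_nt_n=\ell_n^{-\nu}$. So by \eqref{bn},
\[
 \sL v=\Big(c_n+\frac{\pi^2}{8t_n}\Big)(v-z_n)\le L_n(v-z_n)=b(v).
\]
The maximum principle gives $U\ge v$ on $Q_n$. At $(2t_n,\frac12)$ this is the
second half of \eqref{goal}. Since $h\le z_n$ on $Q_n$, it also gives
\[
 \int_{|x-\frac12|\le\sqrt{t_n}}w(2t_n,x)\,\d x\ge\frac{a_n\sqrt{t_n}}{L_n}
 =\ell_n^{3+4\nu-\lambda}.
\]
Suppose that $n\ge2$. For $(t,x)\in Q_{n-1}$ and $|x'-\frac12|\le\sqrt{t_n}$, the
method of images shows that $G_{t-2t_n}(x,x')\ge C^{-1}t_{n-1}^{-1/2}\ge1$.
Therefore, on $Q_{n-1}$,
\[
 w\ge\ell_n^{3+4\nu-\lambda}\ge3\ell_n^{3-\lambda/2}=3\epsilon_{n-1}.
\]
This completes the induction and proves \eqref{goal}. Let $N\to\infty$ to find that
$\bar u(2t_n,\frac12)-\underline u(2t_n,\frac12)\ge a_n/L_n>0$ for every $n$. \qed

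\section{On the exponent $3/2$}

\begin{proposition}\label{pr:3/2}
Let $b=0$ and $\sigma(z)=|z|^{3/2}$, and let $u_0$ be the unit mass at $\frac12$.
For no $T>0$ does \eqref{SHE} have a random-field solution on $\sD(T)$ such that
$Z=\int_{\sD(T)}\sigma(u)^2\,\d t\,\d x<\infty$ a.s.
\end{proposition}

\begin{proof}
Suppose that $u$ is such a solution. By the stochastic Fubini theorem,
\[
 \int_0^1G_t(\tfrac12,x)u(t,x)\,\d x
 =G_{2t}(\tfrac12,\tfrac12)+\int_{\sD(t)}G_{2t-s}(\tfrac12,y)\sigma(u(s,y))\,W(\d s\,\d y).
\]
The quadratic variation of the stochastic integral is at most
$t^{-1}\int_{\sD(t)}|u|^3\,\d s\,\d y$, which is a.s.\ $o(1/t)$. Hence $\sqrt t$
times the left-hand side tends to $(4\pi)^{-1/2}$ in probability as $t\to0+$. Since
$\|G_t(\frac12,\cdot)\|_{L^{3/2}}\le t^{-1/6}$, H\"older's inequality gives $c>0$
such that $\P\{\|u(t)\|_{L^3}^3\ge c/t\}\to1$. Choose $N$ with $\P\{Z\le N\}>0$. Then
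\[
 N\ge\E[Z;\,Z\le N]
 \ge\int_0^T\frac ct\,\P\{Z\le N,\ \|u(t)\|_{L^3}^3\ge c/t\}\,\d t=\infty,
\]
which is a contradiction.
\end{proof}

\end{document}
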